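\documentclass[psamsfonts]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cy}{\operatorname{Cycl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Cyclicity of monodromic tangential singularities]
{Cyclicity of monodromic tangential singularities:\\ finiteness, exact values, and superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclicity of a monodromic singularity is the number of limit cycles that small perturbations can create from it. We study it for the $(2k^+,2k^-)$-monodromic tangential singularities of piecewise analytic vector fields, allowing arbitrary smooth perturbations of both pieces. First, we characterize finite cyclicity and give an explicit upper bound. It turns out that a focus of finite order may have infinite cyclicity. Then, we compute the cyclicity exactly whenever one of the two contacts has multiplicity $2$ or $4$. For instance, a $(4,4)$-singularity with non-vanishing second Lyapunov coefficient has cyclicity $5$. Finally, we show that every $(2k,2k)$-singularity has cyclicity at least $\frac54k\log_2k-O(k)$, where the known bound was $k$. An application to piecewise polynomial Hamiltonian vector fields is given.
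\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

For a weak focus of a smooth planar vector field, the index of the first non-vanishing Lyapunov coefficient determines how many limit cycles can bifurcate. The same is well known for the fold-fold focus of a Filippov vector field, whose study goes back to Filippov \cite{Fil} and to Coll, Gasull, and Prohens \cite{CGP}.

Novaes and Silva \cite{NS1} considered monodromic singularities formed by two invisible contacts of arbitrary multiplicities $2k^+$ and $2k^-$. They proved that the return map is analytic and that the first non-vanishing Lyapunov coefficient has even index, say $V_{2\ell}$, and they computed these coefficients recursively. Their bifurcation theorem \cite[Theorem E and Remark 1]{NS1} yields $\ell$ limit cycles in suitable unfoldings. In \cite{NS2}, they obtained $k$ limit cycles from a $(2k,2k)$-singularity with $V_2\neq0$ by splitting the contacts. Together, these mechanisms give $k+\ell-1$ limit cycles. Normal forms for such singularities are given by Li, Chen, and Zhang \cite{LCZ}. As far as we know, beyond the fold-fold case neither a larger lower bound nor an upper bound valid for all perturbations has been available.

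In this paper, we show that the cyclicity is not a function of $k^+$, $k^-$, and $\ell$. It is controlled by a singular plane curve attached to the vector field, of which $\ell$ is only one invariant.

\subsection{Filippov Vector Fields and Tangential Singularities}
Let $Z^\pm=(X^\pm,Y^\pm)$ be analytic vector fields near the origin, put $\Sigma=\{y=0\}$, and consider
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}Z^+(x,y),&y>0,\\ Z^-(x,y),&y<0.\end{cases}
\end{equation}
Up to the reflection $x\mapsto-x$, the origin is a \emph{$(2k^+,2k^-)$-monodromic tangential singularity} in the sense of \cite{NS1} when
\begin{equation}\label{eq:cond}
X^+(0,0)>0>X^-(0,0),\qquad Y^\pm(x,0)=b^\pm x^{2k^\pm-1}+O(x^{2k^\pm}),\quad b^\pm<0.
\end{equation}
We assume this throughout. The half-return maps are denoted by $\varphi^\pm$, and the Lyapunov coefficients are defined by $\varphi^+(x)-\varphi^-(x)=\sum_{i\ge2}V_ix^i$. If the origin is a focus, $V_{2\ell}$ denotes the first non-vanishing one.

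A periodic orbit is \emph{crossing} if it meets $\Sigma$ only at points where $Y^+Y^->0$. Only such orbits are counted here.

\begin{definition}
The \emph{cyclicity} $\Cy(Z)$ is the least $N$ with the following property. There are a neighborhood $U$ of the origin and an integer $s$ such that every $C^\infty$ pair $(\widetilde Z^+,\widetilde Z^-)$ that is sufficiently $C^s$-close to $(Z^+,Z^-)$, on a small fixed box around the origin, has at most $N$ crossing limit cycles in $U$. If there is no such $N$, then $\Cy(Z)=\infty$.
\end{definition}

All the lower bounds below are attained by analytic perturbations and hyperbolic limit cycles.

\subsection{Main Results: Cyclicity}
Let $H^\pm(x,y)$ be the ordinate at which the orbit of $Z^\pm$ through $(x,y)$ meets $\{x=0\}$, and set
\begin{equation}\label{eq:PQ}
P(x)=H^+(x,0),\qquad Q(x)=-H^-(x,0).
\end{equation}
Up to sign, these are the folds $\mu^\pm$ used in \cite{NS1}, following Teixeira \cite{Tei}. They have orders $2k^+$ and $2k^-$ and positive leading coefficients. Put
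\[
k=\min\{k^+,k^-\},\qquad K=\max\{k^+,k^-\}.
\]
After exchanging the names of $P$ and $Q$ if necessary, and taking $P^{1/2k}$ as the coordinate on $\Sigma$, we have
\begin{equation}\label{eq:can}
P(x)=x^{2k},\qquad Q(x)=\sum_{j\ge2K}q_jx^j,\quad q_{2K}>0.
\end{equation}
For each divisor $d>1$ of $2k$, define
\[
\nu_d=\min\{j:\ q_j\ne0,\ d\nmid j\}\in\mathbb N\cup\{\infty\},
\qquad\text{and let}\qquad
\delta=\frac12\sum_{\zeta^{2k}=1,\ \zeta\ne1}\big(\nu_{d(\zeta)}-1\big),
\]
where $d(\zeta)$ is the order of the root of unity $\zeta$. When finite, $\delta$ is the delta invariant of the plane branch $(P,Q)$ (see \cite{Mil}). The Lyapunov coefficients detect $\nu_2$: the origin is a center if, and only if, $\nu_2=\infty$, and otherwise
\begin{equation}\label{eq:nu2}
\nu_2=2K+2\ell-1.
\end{equation}

Our first result settles the question of finiteness.

\begin{mtheorem}\label{thm:A}
$\Cy(Z)$ is finite if, and only if, $\nu_d<\infty$ for every divisor $d>1$ of $2k$. In this case $\Cy(Z)\le\delta$. In particular:
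\begin{enumerate}
\item[(a)] if $V_2\ne0$, then $\Cy(Z)\le(2k-1)K$;
\item[(b)] all foci of type $(2k^+,2k^-)$ have finite cyclicity if, and only if, $\gcd(k^+,k^-)$ is a power of $2$ (possibly $1$).
\end{enumerate}
\end{mtheorem}

\begin{example}
Let $Z^+=(1,-6x^5)$ and $Z^-=(-1,-6x^5-9x^8)$. Then $P=x^6$ and $Q=x^6+x^9$. The origin is a focus with $V_4\ne0$. Since $\nu_3=\infty$, its cyclicity is infinite.
\end{example}

Our second result gives the exact cyclicity when one of the contacts is quadratic or quartic. There is no restriction on the other contact or on the order of the focus.

\begin{mtheorem}\label{thm:B}
Suppose that the origin is a focus.
\begin{enumerate}
\item[(a)] If $k=1$, then $\Cy(Z)=\delta=K+\ell-1$.
\item[(b)] If $k=2$, then $\Cy(Z)=\delta-\lfloor\nu_4/4\rfloor=K+\ell-2+\lceil3\nu_4/4\rceil$.
\end{enumerate}
In particular, if $k=2$ and $V_2\neq0$, then $\Cy(Z)=\lfloor5K/2\rfloor$.
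\end{mtheorem}

For $K=1$, statement (a) is the known fold-fold result.

\begin{example}
A $(4,4)$-singularity with $V_2\ne0$ has cyclicity $5$, whereas \cite{NS2} provides $2$ limit cycles. For a concrete unfolding, take $Z_\e^+=(1,-P_\e')$ and $Z_\e^-=(-1,-Q_\e')$ with
\[
P_\e=x^4-\e^2x^2,\qquad Q_\e=P_\e+x^5-\tfrac12\e^2x^3-\tfrac59\e^4x.
\]
For small $\e>0$, four limit cycles cross $\Sigma$ at the pairs $\{\e a,\e b\}$ with $a^2+b^2=1$ and $ab\in\{\frac16,\frac13\}$. The fifth crosses at $\pm\e a$, where $a>1$ solves $a^4-\frac12a^2-\frac59=0$.
\end{example}

Our third result shows that the cyclicity grows faster than linearly with the multiplicities.

\begin{mtheorem}\label{thm:C}
Suppose that the origin is a focus. Then $\Cy(Z)\ge K+\ell-1$ and
\begin{equation}\label{eq:C}
\Cy(Z)\ge\ell-1+\tfrac52\big(K\lfloor\log_42k\rfloor-k\big).
\end{equation}
Moreover, $\Cy(Z)\ge\frac54\big(\nu_d\lfloor\log_4d\rfloor-d\big)$ for every divisor $d\geq4$ of $2k$. If $k^+=k^-=k\ge2$, then also $\Cy(Z)\ge\ell-1+\lceil5k/2\rceil$.
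\end{mtheorem}

Thus the count $k+\ell-1$ is sharp for $(2k,2k)$-singularities only when $k=1$.

\begin{remark}
For $k\ge3$ we do not determine the exact value of a finite cyclicity, nor its order of growth in $k$. For a $(2k,2k)$-singularity with $V_2\ne0$, what we prove is
\[
\tfrac54k\log_2k-O(k)\le\Cy(Z)\le k(2k-1).
\]
\end{remark}

\subsection{Application: Piecewise Hamiltonian Vector Fields}
Let $\widehat{\mathcal H}_c(n)$ be the supremum of the number of crossing limit cycles of vector fields \eqref{eq:Z} whose two pieces are polynomial Hamiltonian vector fields of degree at most $n$, with no condition at the origin. Ascoli and Novaes \cite[Theorem B]{AN} obtained the lower estimate $\frac12n\log_2n$ for its growth. Our construction raises the constant to $\frac58$.

\begin{corollary}\label{cor}
For every $n\ge3$, one has $\widehat{\mathcal H}_c(n)\ge\frac54(n+1)\big(\lfloor\log_4(n+1)\rfloor-1\big)$.
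\end{corollary}

\subsection{Structure of the paper}
In Section \ref{sec:can}, crossing periodic orbits are identified with certain solutions of $P(a)=P(b)$, $Q(a)=Q(b)$. These equations are familiar from Li\'enard systems, where common composition factors describe centers \cite{Chr} and curve singularities bound the Hopf cyclicity \cite{BZ}. They also define the zero-dimensional Abelian integrals of Gavrilov and Movasati \cite{GM}.

Section \ref{sec:up} contains the upper bounds. The bound $\delta$ is a local analogue of the B\'ezout bounds in \cite{GM,LL}. Its sharpening for $k=2$ uses the argument principle in the spirit of Petrov \cite{Pet}, together with a splitting of the roots suggested by Rokhlin's complex orientations \cite{Rok}.

In Section \ref{sec:mod}, we construct extremal quartic models and iterate them by composition. The iteration is the idea of Christopher and Lloyd \cite{CL}, which was adapted to piecewise systems, with a quadratic map, in \cite{AN}. Corollary \ref{cor} is proven there. In Section \ref{sec:bif}, the models are inserted into a given singularity, and Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proven.

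\section{Canonical form and loops}\label{sec:can}

The functions $H^\pm$ are analytic first integrals of $Z^\pm$, and $H^\pm_y>0$ near the origin. Hence, on $\Sigma$,
\begin{equation}\label{eq:der}
P'=-H^+_y\,Y^+/X^+,\qquad Q'=H^-_y\,Y^-/X^-.
\end{equation}
Together with \eqref{eq:cond}, this gives the orders and signs claimed above, and so the form \eqref{eq:can}. Compare the finite-order normal form in \cite{LCZ}.

In the coordinate \eqref{eq:can}, one half-return map is $-x$. The other, $\varphi=-x+O(x^2)$, satisfies $Q\circ\varphi=Q$. Therefore,
\[
Q(-x)-Q(x)=Q(-x)-Q(\varphi(x))=2Kq_{2K}\,x^{2K-1}\big(x+\varphi(x)\big)\big(1+O(x)\big).
\]
The left side has order $\nu_2$, and the order of $\varphi^+-\varphi^-$ does not depend on the coordinate. This proves \eqref{eq:nu2} and the center criterion.

\begin{definition}
Let $f,g$ be real $C^1$ functions on an interval. A pair $a<b$ is a \emph{well} of $f$ if
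\[
f(a)=f(b)>f(x)\ \text{ for } a<x<b,\qquad f'(a)<0<f'(b).
\]
It is a \emph{loop} of $(f,g)$ if it is a well of both $f$ and $g$. It is a \emph{weak loop} of $(f,g)$ if it is a well of $f$ and $g(a)=g(b)$. A loop or weak loop is \emph{simple} if $f'(a)g'(b)\ne f'(b)g'(a)$.
\end{definition}

Distinct wells of $f$ have no common endpoint. By the Implicit Function Theorem, simple loops and simple weak loops persist under $C^1$-small perturbations. Along a regularly parametrized family of wells of $f$, the simple weak loops are the simple zeros of $g(b)-g(a)$. The notion of loop is symmetric in $f$ and $g$, and is invariant under changes of coordinate.

\begin{proposition}\label{prop:loops}
Let \eqref{eq:Z} be smooth, with $X^+>0>X^-$ on a box centered at the origin. Let $H^\pm$ be any first integrals there with $H^\pm_y>0$, and define $P,Q$ by \eqref{eq:PQ}. Then every crossing periodic orbit in the box meets $\Sigma$ in exactly two points, and they form a loop of $(P,Q)$. Conversely, every loop whose two arcs stay in the box gives a crossing periodic orbit. It is hyperbolic if, and only if, the loop is simple.
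\end{proposition}

\begin{proof}
Orbits of $Z^+$ are graphs over the $x$-axis run to the right, and orbits of $Z^-$ are graphs run to the left. The leftmost crossing point $a$ of a periodic orbit thus starts an upper arc, which ends at some $b>a$. The next lower arc ends at some $a_1\in[a,b)$. Suppose $a_1>a$. Arcs on the same side of $\Sigma$ cannot cross, so the following crossing points satisfy $a_1<b_1<b$, then $a_1<a_2<b_1$, and so on. The orbit never returns to $a$, a contradiction. Hence $a_1=a$.

The orbit $y(x)$ of $Z^+$ through $(a,0)$ satisfies $H^+(x,y(x))=P(a)$. So $y(x)$ has the sign of $P(a)-P(x)$. By \eqref{eq:der}, it is an upper arc from $a$ to $b$ with transversal ends exactly when $(a,b)$ is a well of $P$. The same holds for lower arcs and $Q$, and then $Y^+Y^->0$ at both ends. Finally, the derivative of the return map is $P'(a)Q'(b)/\big(P'(b)Q'(a)\big)$.
\end{proof}

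For fields close to $Z$ and loops close to the origin, the arcs do stay near the origin, because their slopes are bounded. A $C^s$-small perturbation of $Z$ gives a $C^s$-small perturbation of the pair \eqref{eq:PQ}. Conversely, any pair $(P+u,Q+v)$ arises from the fields
\[
\big(X^+,\,Y^+-X^+u'/H^+_y\big),\qquad\big(X^-,\,Y^-+X^-v'/H^-_y\big),
\]
which have the first integrals $H^++u$ and $H^--v$. So it suffices to count loops near $0$ for perturbations of the pair \eqref{eq:can}. From now on, $n=2k$.

\section{Upper bounds}\label{sec:up}

Fix a small $\rho>0$ such that $Q$ is holomorphic near $\D=\{x\in\mathbb C:|x|\le4\rho\}$ and $Q^{(2K)}>0$ on $[-\rho,\rho]$. We first reduce smooth perturbations to holomorphic ones.

\begin{lemma}\label{lem:smooth}
Given $N$ and $\eta>0$, there are $s$ and $\e>0$ with the following property. If a smooth pair $(\widetilde P,\widetilde Q)$ is $\e$-close to $(P,Q)$ in $C^s[-\rho,\rho]$ and has $N$ loops in $(-\rho,\rho)$, then there are real polynomials $u,v$, with $|u|,|v|<\eta$ on $\D$, such that $(P+u,Q+v)$ has $N$ simple loops in $(-\rho,\rho)$.
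\end{lemma}

\begin{proof}
Take $s=2K(2N+2K)$. For small $\e$, we have $\widetilde P^{(n)}\ge1$, so $\widetilde P$ has at most $n-1$ critical points. Let $A$ consist of these points and the endpoints of the $N$ loops. Let $u$ be the Hermite interpolation polynomial of $\widetilde P-P$ with multiplicity $n$ at each point of $A$. The divided differences in Newton's formula are $O(\e)$, wherever the nodes lie. Hence $|u|\le C\e$ on $\D$, and
\[
|\widetilde P-P-u|(x)\le C\e|x-c|^n\qquad(c\in A,\ |x|\le\rho),
\]
where $C$ depends only on $N$, $n$, and $\rho$.

Let $(a,b)$ be one of the loops, and let $x\in(a,b)\setminus A$. The function $\widetilde P$ is monotone between the two points of $A$ adjacent to $x$. Let $c$ be the one where $\widetilde P$ is larger. The $n$th finite difference of $\widetilde P$, with equally spaced nodes from $c$ to $x$, gives
\[
(|x-c|/n)^n\le2^n\big(\widetilde P(c)-\widetilde P(x)\big).
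\]
If $C\e<(2n)^{-n}$, it follows that $(P+u)(x)<\widetilde P(c)\le\widetilde P(a)$. At the points of $A$, the functions $P+u$ and $\widetilde P$ have the same values and first derivatives. So $(a,b)$ is a well of $P+u$.

Construct $v$ in the same way, with $2K$ in place of $n$. Then add to $v$ a small multiple of a polynomial that vanishes at all the endpoints, with derivative $0$ at the left ones and $1$ at the right ones. This keeps the $N$ loops and makes them simple.
\end{proof}

Suppose now that $\delta<\infty$. Let $(f,g)$ be a pair of real holomorphic functions, uniformly close to $(x^n,Q)$ on $\D$, and put $h_0=(2\rho)^n$. For $|h|\le2h_0$, the equation $f(x)=h$ has exactly $n$ roots $x_1,\dots,x_n$ in $\D$, counted with multiplicity. Define
\[
D(x,x')=\frac{g(x)-g(x')}{x-x'},\qquad E(h)=\prod_{i<j}D(x_i,x_j).
\]
The function $D$ is holomorphic and symmetric. Hence $E$ is holomorphic in $h$, and it is real for real $h$.

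\begin{proposition}\label{prop:delta}
If $\rho$ is small and $(f,g)$ is close enough to $(x^n,Q)$, then $E$ has exactly $\delta$ zeros in $|h|<h_0$ and none on $|h|=h_0$. Moreover, $(f,g)$ has at most $\delta$ loops in $(-\rho,\rho)$.
\end{proposition}

\begin{proof}
For the unperturbed pair, the roots are $\xi x$, where $\xi^n=1$ and $x^n=h$. The factor $D(\xi x,\xi'x)$ has order $\nu_{d(\xi'/\xi)}-1$ in $x$. So $E$ has order $n\delta$ in $x$, that is, order $\delta$ in $h$. For small $\rho$ it has no other zero in $|h|\le h_0$, and Rouch\'e's Theorem gives the first claim.

A loop $(a,b)$ in $(-\rho,\rho)$ has level $h=f(a)\in(-h_0,h_0)$. Since $a$ and $b$ are simple roots, the corresponding factor of $E$ is holomorphic near this level and vanishes there. Distinct loops with the same level give distinct factors, and the remaining factors are bounded.
\end{proof}

For quartic contacts, a definite number of these zeros cannot come from loops.

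\begin{proposition}\label{prop:quartic}
Let $n=4$ and $\beta=\nu_4$. If $\rho$ is small and $(f,g)$ is close enough to $(x^4,Q)$, then $(f,g)$ has at most $\delta-\lfloor\beta/4\rfloor$ simple loops in $(-\rho,\rho)$.
\end{proposition}

\begin{proof}
Write $\beta=4j+e$ with $e\in\{1,2,3\}$, and let $N$ be the number of simple loops. Below, $o(1)$ denotes a quantity that is arbitrarily small when first $\rho$, and then the perturbation, are small enough.

\smallskip
\emph{Step 1: general position.} Simple loops persist, so we may perturb $(f,g)$ further. Adding a linear term to $f$, we may assume that its real critical points are nondegenerate and have distinct values. There are then two cases:
\begin{enumerate}
\item[(I)] $f$ has one real critical point, a minimum with value $h_1$;
\item[(II)] $f$ has two minima, with values $h_1<h_2$, and a maximum with value $h_3>h_2$.
\end{enumerate}
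Let $J$ be the set of noncritical $h\in[-h_0,h_0]$ for which exactly two roots are real. It is $(h_1,h_0]$ in case (I) and $(h_1,h_2)\cup(h_3,h_0]$ in case (II). For $h\in J$, call the roots $a<b$ and $c,\bar c$, with $\im c>0$.

Adding $sx^2+tx$ to $g$ adds $s(x+x')+t$ to $D$. For each $h\in J$, the equation $D(b,c)+s(b+c)+t=0$ has exactly one solution $(s,t)\in\R^2$, because $\im c\ne0$. As $h$ varies, these solutions form a set of measure zero. The same applies to $D(a,\bar c)$. Also, each value $E(h_i)$ is a nonzero polynomial in $(s,t)$. So we may assume that
\begin{equation}\label{eq:gen}
E(h_i)\ne0\ \text{ for all } i,\qquad D(b,c)\,D(a,\bar c)\ne0\ \text{ on } J.
\end{equation}

\smallskip
\emph{Step 2: splitting the roots.} For $\im h>0$ and $|h|\le h_0$, no root is real. Two roots $u_1,u_2$ lie in the upper half-plane and two roots $l_1,l_2$ lie in the lower one, as is seen at $h=ih_0$. Put
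\[
F(h)=D(u_1,u_2)\,D(l_1,l_2).
\]
This function is holomorphic in the open upper half-disc and continuous on its closure. It extends holomorphically across every real $h\ne h_i$. At such an $h$, a real root is a limit of upper roots if $f'>0$ there, and of lower roots if $f'<0$. Consequently, $F=D(b,c)D(a,\bar c)$ on $J$. On the rest of the real segment $F$ is real, since the roots are either all real or form two conjugate pairs.

Let $w_1$ be the number of zeros of $F$ in the open half-disc and $w_0$ the number of its real zeros, with multiplicities. Put $W=2w_1+w_0$. Let $S$ be the number of $h\in J$ with $g(c)\in\R$, that is, with $D(c,\bar c)=0$. Both the endpoints of a loop and the pair $c,\bar c$ consist of one upper and one lower root. Their factors in $E$ are therefore not among those of $F$. The non-real zeros of $E$ come in conjugate pairs, so Proposition \ref{prop:delta} gives
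\begin{equation}\label{eq:count}
N+S+W\le\delta.
\end{equation}

\smallskip
\emph{Step 3: the argument principle.} By \eqref{eq:gen}, $F$ vanishes neither on $J$ nor at the $h_i$. Apply the argument principle to the half-disc, with small indentations above the real zeros of $F$. We get
\begin{equation}\label{eq:arg}
\pi W=\Delta_{\rm arc}+\Delta_J,
\end{equation}
where $\Delta_{\rm arc}$ and $\Delta_J$ are the increments of $\arg F$ along the upper semicircle and along $J$.

For the unperturbed pair, write $h=x^4$ with $0\le\arg x\le\pi/4$. Then
\[
F=D(x,ix)\,D(-x,-ix)=Cx^{2\beta-2}\big(1+O(x)\big),\qquad C\ne0.
\]
Hence $\Delta_{\rm arc}=(\beta-1)\pi/2+o(1)$.

On $J$, write $F=\omega/\omega_0$, where
\[
\omega=\big(g(b)-g(c)\big)\big(g(a)-\overline{g(c)}\big),\qquad\omega_0=(b-c)(a-\bar c).
\]
Both extend continuously, and without zeros, to the closure of $J$.

We have $\im\omega_0=(b-a)\im c>0$ on $J$, so we may take $\arg\omega_0\in[0,\pi]$. At $h_1$ the roots $a$ and $b$ merge, and $\arg\omega_0=0$. At $h_2$ the root $c$ becomes real outside $[a,b]$, and $\arg\omega_0=0$. At $h_3$ it becomes real inside $(a,b)$, and $\arg\omega_0=\pi$. At $h_0$ the triple $(a,b,c)$ is close to $2\rho(-1,1,i)$, and $\arg\omega_0=\pi/2+o(1)$.

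Next, $\im\omega=(g(b)-g(a))\im g(c)$. If $g(a)=g(b)$, then $\omega=|g(a)-g(c)|^2>0$. So, on $J$, the function $\omega$ meets the negative real axis only at points counted by $S$. Let $\theta$ be the principal argument of $\omega$, with one-sided limits in $[-\pi,\pi]$ at the ends of $J$. On a component of $J$ containing $S'$ of those points, the increment of $\arg\omega$ is at least
\[
\theta(\text{right end})-\theta(\text{left end})-2\pi S'.
\]
We have $\theta(h_1)=0$. For the unperturbed pair,
\[
\omega(h_0)=q_\beta^2(2\rho)^{2\beta}(-1)^\beta(1-i^\beta)^2\big(1+O(\rho)\big),
\]
so $\theta(h_0)=(2-e)\pi/2+o(1)$. In case (I), these facts give
\[
\Delta_J\ge(2-e)\tfrac\pi2-\tfrac\pi2-2\pi S+o(1).
\]
In case (II), using $\theta(h_2)\ge-\pi$ and $\theta(h_3)\le\pi$, they give
\[
\Delta_J\ge-\pi+\big((2-e)\tfrac\pi2-\pi\big)+\tfrac\pi2-2\pi S+o(1).
\]
In both cases, $\Delta_J\ge-(1+e)\pi/2-2\pi S+o(1)$.

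Substituting in \eqref{eq:arg}, we obtain $W+2S\ge2j-1+o(1)$. Since $W$ and $S$ are nonnegative integers, this forces $W+S\ge j$. Now \eqref{eq:count} yields $N\le\delta-j$.
\end{proof}

\section{Polynomial models}\label{sec:mod}

Let $M(d,m)$ be the supremum of the number of simple weak loops of $(p,r)$. Here $p$ and $r$ are real polynomials with $1\le\deg p\le d$ and $\deg r\le m$, and $p$ has positive leading coefficient. By persistence, we may always arrange that $p$ is monic of degree exactly $d$. Taking $p=x^2$ and $r$ odd, we see that
\begin{equation}\label{eq:M2}
M(d,m)\ge\lfloor(m-1)/2\rfloor\qquad(d\ge2).
\end{equation}

\begin{lemma}\label{lem:quartic}
Let $p_*(x)=x^4-x^2$.
\begin{enumerate}
\item[(a)] For each $e\ge0$, there is a polynomial $r$ of degree $2e+1$ such that $(p_*,r)$ has at least $\lceil5e/2\rceil$ simple weak loops.
\item[(b)] For each $j\ge1$, there is a polynomial $r$ of degree $4j+2$, with odd part of degree $4j+1$, such that $(p_*,r)$ has at least $5j+1$ simple weak loops.
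\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $p_*$ has three families of wells. The two \emph{inner} families have endpoints $(x,y)=\pm(\cos\vartheta,\sin\vartheta)$, with $0<\vartheta<\pi/4$. Each is regularly parametrized by $w=2xy\in(0,1)$, and on them $x+y=\pm\sqrt{1+w}$. The \emph{outer} family consists of the pairs $(-x,x)$ with $x>1$.

(a) Take distinct $w_1,\dots,w_e\in(0,1)$, and put $B(w)=\prod_i(w_i-w)$ and $\gamma(t)=tB(1-t^2)$. Define
\[
r_B(x)=\tfrac12\big(\gamma(x+y)+\gamma(x-y)\big),\qquad y^2=1-x^2.
\]
The right side is even in $y$, so $r_B$ is a polynomial in $x$. It is odd, because $\gamma$ is odd. On the inner families,
\[
r_B(x)-r_B(y)=\gamma(x-y)=(x-y)B(w).
\]
This gives $2e$ simple weak loops.

For $x>1$, put $z=x+i\sqrt{x^2-1}$. Then $z^2=1+i\tau$, where $\tau=2x\sqrt{x^2-1}$, and
\[
r_B(x)=\re\Big(z\prod_{l=1}^e(w_l+i\tau)\Big).
\]
As $x$ runs over $(1,\infty)$, the argument of the expression in parentheses increases, with positive derivative, from $0$ to $\pi/4+e\pi/2$. So $r_B$ has $\lceil e/2\rceil$ simple zeros in $(1,\infty)$, and each gives a simple weak loop in the outer family. The limiting argument is an odd multiple of $\pi/4$, which also shows that $\deg r_B=2e+1$.

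(b) Let $e=2j$, let $B$ be as in (a), and set
\[
r(x)=r_B(x)+\tfrac45x^2\big(4x^2(1-x^2)\big)^j.
\]
The added term is even, so the $j$ outer weak loops remain. On the two inner families,
\begin{equation}\label{eq:inner}
\frac{r(x)-r(y)}{x-y}=B(w)\pm\tfrac45w^{2j}\sqrt{1+w}.
\end{equation}
Choose a monic polynomial $B_0$ of degree $2j$ whose coefficients alternate in sign, each much smaller in absolute value than the preceding one. Then each of the polynomials $B_0$ and $B_0\pm\frac45w^{2j}$ has $2j$ simple positive zeros. Take $B(w)=s^{2j}B_0(w/s)$ with $s>0$ small, which is of the form required in (a).

On the scale $w=sv$, the functions \eqref{eq:inner}, divided by $s^{2j}$, converge to $B_0(v)\pm\frac45v^{2j}$. This gives $4j$ simple zeros. For fixed $w$, the function with the minus sign converges to $w^{2j}(1-\frac45\sqrt{1+w})$. This gives one more simple zero, near $w=9/16$. The total is $j+4j+1$.
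\end{proof}

\begin{proposition}\label{prop:M}
For $d\ge4$ and $m\geq1$, one has $M(d,m)\ge\frac54\big(m\lfloor\log_4d\rfloor-d\big)$.
\end{proposition}

\begin{proof}
We first show that, for $d\ge4$ and $m\ge0$,
\begin{equation}\label{eq:rec}
M(d,m)\ge4M\big(\lfloor d/4\rfloor,\lfloor m/4\rfloor\big)+\tfrac54(m-2).
\end{equation}
Let $(p_0,r_0)$ be admissible for $M(\lfloor d/4\rfloor,\lfloor m/4\rfloor)$, with $N_0$ simple weak loops, all in $(-L,L)$. By Lemma \ref{lem:quartic}(a), there is $r_1$ of degree at most $m$ such that $(p_*,r_1)$ has $N_1\ge\frac54(m-2)$ simple weak loops. (For $m\le2$, take $r_1=0$ and $N_1=0$.) Put
\[
T=\lambda\big(p_*+\tfrac14\big)-L,\qquad p=p_0\circ T,\qquad r=r_0\circ T+\e r_1.
\]
For $\lambda>8L$, the map $T$ sends four disjoint intervals diffeomorphically onto $(-L,L)$. For small $\e$, the pair $(p,r)$ therefore has $4N_0$ simple weak loops in these intervals.

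Let $(a,b)$ be one of the $N_1$ weak loops of $(p_*,r_1)$. Then $p_*(a)>-\frac14$, so $\tau=T(a)=T(b)$ tends to infinity with $\lambda$. Fix $\lambda$ so large that, for all these loops, $\tau>L$, $p_0'(\tau)>0$, and $p_0<p_0(\tau)$ on $[-L,\tau)$. Since $-L\le T<\tau$ on $(a,b)$, the pair $(a,b)$ is a well of $p$. Also $r(a)=r(b)$, and
\[
p'(a)r'(b)-p'(b)r'(a)=\e\lambda\,p_0'(\tau)\big(p_*'(a)r_1'(b)-p_*'(b)r_1'(a)\big)\ne0
\]
for $\e\ne0$. These $N_1$ simple weak loops are new, since $\tau>L$. This proves \eqref{eq:rec}.

Now apply \eqref{eq:rec} $I=\lfloor\log_4d\rfloor$ times. Since $4^i\lfloor m/4^i\rfloor\ge m-4^i$, we get
\[
M(d,m)\ge\tfrac54\sum_{i=0}^{I-1}\big(m-3\cdot4^i\big)\ge\tfrac54(mI-d).\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
In this proof, $n$ is the degree in the statement. Let $p,r$ have degree at most $n+1$. For small $\e\ne0$, finitely many given simple weak loops of $(p,r)$ are simple loops of $(p,p+\e r)$. The vector fields $Z^+=(1,-p')$ and $Z^-=(-1,-p'-\e r')$ are Hamiltonian of degree at most $n$. They have the first integrals $y+p$ and $y-p-\e r$. By Proposition \ref{prop:loops}, $\widehat{\mathcal H}_c(n)\ge M(n+1,n+1)$, and Proposition \ref{prop:M} applies. \qed

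\section{Bifurcation of limit cycles}\label{sec:bif}

We say that a pair \eqref{eq:can} \emph{generates $N$ loops} if there are real holomorphic pairs, arbitrarily close to it on a fixed disc, with $N$ simple loops arbitrarily close to $0$. By Section \ref{sec:can}, this implies $\Cy(Z)\ge N$.

The first lemma is the usual degenerate Hopf bifurcation.

\begin{lemma}\label{lem:hopf}
Let $\nu_2<\infty$, and let $m$ be odd with $n<m\le\nu_2$. Suppose that every pair of the form \eqref{eq:can} with the same $n$ and with invariants $\hat\nu_2=m$ and $\hat\nu_n=\min\{\nu_n,m\}$ generates $N$ loops. Then $(P,Q)$ generates $N+(\nu_2-m)/2$ loops.
\end{lemma}

\begin{proof}
Let $\widehat Q=Q+\eta x^n+\sum c_jx^j$, where $\eta>0$ is small and the sum is over odd $j$ with $m\le j<\nu_2$. If the $c_j$ are small compared with $\eta$, then $x\widehat Q'(x)>0$ on a fixed punctured neighborhood of $0$. Choose them successively, from the top down, with alternating signs and rapidly decreasing sizes. Then the odd part of $\widehat Q$ has $(\nu_2-m)/2$ small simple positive zeros. Each such zero $x$ gives a simple loop $(-x,x)$. The pair $(x^n,\widehat Q)$ has the stated invariants, so it generates $N$ smaller loops, while the previous ones persist.
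\end{proof}

The second lemma inserts a polynomial model into the singularity.

\begin{lemma}\label{lem:insert}
Let $d>1$ divide $n$. Let $p$ be monic of degree $d$, and let $\deg r\le\nu_d$. If $(p,r)$ has $N$ simple weak loops, then $(P,Q)$ generates $N$ loops. Hence $\Cy(Z)\ge M(d,m)$ for every integer $m\le\nu_d$.
\end{lemma}

\begin{proof}
Write $Q(x)=Q_0(x^d)+R(x)$, where $R$ contains the exponents not divisible by $d$. The order of $R$ is $\nu_d>n\ge d$. If $\deg r<\nu_d$, put
\[
\sigma=\max\{\deg r,d\}+\tfrac12,\qquad R_\e(x)=R(x)+\e^\sigma r(x/\e).
\]
If $\deg r=\nu_d$, multiply $r$ by a constant so that its leading coefficient is $q_{\nu_d}$, and put
\[
\sigma=\nu_d,\qquad R_\e(x)=R(x)-q_{\sigma}x^{\sigma}+\e^\sigma r(x/\e).
\]
In both cases $\sigma>d$. As $\e\to0^+$, we have $R_\e\to R$ on a fixed disc, and $\e^{-\sigma}R_\e(\e t)\to r(t)$ in $C^1$ on compact sets.

Fix a small $\eta>0$, and let $G(X)=Q_0(X)+\eta X^{n/d}$. The lowest term of $G$ is $(q_n+\eta)X^{n/d}$, with $q_n\ge0$. So we can fix a small $c>0$ with $G'(c)>0$. Define
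\begin{equation}\label{eq:pert}
T_\e(x)=c+\e^dp(x/\e),\qquad f=T_\e^{\,n/d},\qquad g=G\circ T_\e+R_\e.
\end{equation}
This pair is as close to $(P,Q)$ as we wish.

Each of the $N$ weak loops persists as a simple weak loop $(a_\e,b_\e)$ of the pair $\big(p(t),\e^{-\sigma}R_\e(\e t)\big)$. Each of $f$ and $g$ then takes equal values at $\e a_\e$ and $\e b_\e$. Since $\sigma>d$, the functions
\[
\e^{-d}\big(f(\e t)-c^{n/d}\big)\qquad\text{and}\qquad\e^{-d}\big(g(\e t)-G(c)\big)
\]
converge in $C^1$ to positive multiples of $p$. So $(\e a_\e,\e b_\e)$ is a well of both $f$ and $g$ for small $\e$. This loop is simple. Indeed, at its endpoints $f'(a)g'(b)-f'(b)g'(a)$ is a positive multiple of $T_\e'(a)R_\e'(b)-T_\e'(b)R_\e'(a)$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
If all the $\nu_d$ are finite, then Lemma \ref{lem:smooth} with $N=\delta+1$ and Proposition \ref{prop:delta} give $\Cy(Z)\le\delta$. If $\nu_d=\infty$ for some $d$, then Lemma \ref{lem:insert} and \eqref{eq:M2} give $\Cy(Z)\ge\lfloor(m-1)/2\rfloor$ for every $m$.

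If $V_2\ne0$, then $q_{2K}q_{2K+1}\ne0$ by \eqref{eq:nu2}. So $\nu_d\le2K+1$ for all $d$, and $\delta\le(2k-1)K$. This proves (a).

Suppose that a focus has $\nu_d=\infty$. Then $d$ divides $2K$, because $q_{2K}\ne0$. Also $d$ is odd, because $\nu_2<\infty$. So $\gcd(k,K)$ has an odd divisor $d>1$. Conversely, given such a $d$, take $P=x^{2k}$ and $Q=x^{2K}+x^{2K+d}$. The fields $(1,-P')$ and $(-1,-Q')$, with $P$ and $Q$ exchanged if $k^+>k^-$, form a focus with $\nu_d=\infty$. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:B}}
For $k=1$, we have $\delta=(\nu_2-1)/2=K+\ell-1$. The upper bound is Theorem \ref{thm:A}. The lower bound follows from Lemma \ref{lem:insert} with $d=2$ and \eqref{eq:M2}.

Let $k=2$ and $\beta=\nu_4$. Then $\beta\le\nu_2<\infty$, and
\[
\delta=\tfrac12(\nu_2-1)+\beta-1.
\]
Lemma \ref{lem:smooth} and Proposition \ref{prop:quartic} give $\Cy(Z)\le\delta-\lfloor\beta/4\rfloor$. It remains to generate that many loops.

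If $\beta=2e+1$ is odd, then $\nu_2=\beta$ and $\delta-\lfloor\beta/4\rfloor=3e-\lfloor e/2\rfloor=\lceil5e/2\rceil$. Lemmas \ref{lem:quartic}(a) and \ref{lem:insert} provide these loops.

If $\beta=4j+2$, then
\[
\delta-\lfloor\beta/4\rfloor=\tfrac12(\nu_2-\beta-1)+5j+2.
\]
By Lemma \ref{lem:hopf} with $m=\beta+1$, it suffices to generate $5j+2$ loops when $\nu_2=\beta+1$. Take $r$ from Lemma \ref{lem:quartic}(b), normalized to have leading coefficient $q_\beta$. Let $\kappa\ne0$ be its coefficient of degree $\beta-1$. Since $p_*$ is even, we may replace $r(x)$ by $r(-x)$, so we may assume $\kappa q_{\beta+1}<0$. The pair \eqref{eq:pert}, with $d=4$ and $p=p_*$, has $5j+1$ simple loops of size $O(\e)$.

We find one more loop on the scale $x=\sqrt\e\,t$. The function $T_\e$ is even. The odd part of $R_\e(\sqrt\e\,t)$, divided by $\e^{(\beta+1)/2}$, converges in $C^1$ to
\[
\kappa t^{\beta-1}+q_{\beta+1}t^{\beta+1}.
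\]
So it has a simple zero $t_\e$ tending to a positive limit. Also $R_\e(\sqrt\e\,t)=O(\e^{\beta/2})$ in $C^1$, and $\beta\ge6$. Hence $\e^{-2}\big(f(\sqrt\e\,t)-c\big)$ and $\e^{-2}\big(g(\sqrt\e\,t)-G(c)\big)$ converge in $C^1$ to positive multiples of $t^4$. Therefore $(-\sqrt\e\,t_\e,\sqrt\e\,t_\e)$ is a further simple loop, as required.

The second expression in (b) follows from \eqref{eq:nu2}. Finally, let $V_2\ne0$. Then $\ell=1$, and $\nu_4$ equals $2K+1$ for even $K$ and $2K$ for odd $K$. In both cases, the formula gives $\lfloor5K/2\rfloor$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Lemma \ref{lem:insert} with $d=2$, together with \eqref{eq:M2} and \eqref{eq:nu2}, gives $\Cy(Z)\ge K+\ell-1$. This also covers \eqref{eq:C} for $k=1$. Lemma \ref{lem:insert} and Proposition \ref{prop:M} give the bound in terms of $\nu_d$.

Let $k\ge2$, and apply Lemma \ref{lem:hopf} with $m=2K+1$. It contributes $\ell-1$ loops and leaves a pair with $\hat\nu_n\ge2K$. By Lemma \ref{lem:insert} with $d=n$,
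\[
\Cy(Z)\ge\ell-1+M(2k,2K),
\]
and Proposition \ref{prop:M} yields \eqref{eq:C}. If $K=k$, then $\hat\nu_n=2k+1$. In this case Lemma \ref{lem:quartic}(a) gives $M(2k,2k+1)\ge M(4,2k+1)\ge\lceil5k/2\rceil$, which proves the last statement. \qed

\end{document}
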